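\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\heading}[1]{\refstepcounter{section}\bigskip\begin{center}\S\thesection\ \textsc{#1}\end{center}\nopagebreak}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hO}{\widehat{\Omega}}
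\newcommand{\hw}{\widehat{w}}
\newcommand{\ctop}{\chi_{\mathrm{top}}}
\begin{document}
\title{\textsc{Higher Energies along Singular Degenerations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
Let $X\subset\PP^N$ be a smooth projective variety of dimension $n$, and let $0\le l\le n+1$. Paul showed that the slope of his higher energy $F_{l,\om}$ along a degeneration $\lam$ with smooth limit is the coefficient $F_l(\lam)$ of the normalized Hilbert weight. We find the asymptotics for every $l$ and every $\lam$. The slope is $F_l(\lam)$ plus a correction carried by the singular locus of the limit scheme. The correction vanishes when this locus has codimension at least $l$, and this bound is optimal. For $l=2$ and a reduced limit the condition is also necessary, but in general the converse fails. Finally we show that for $l\ge2$ the energy $F_{l,\om}$ is bounded from below if and only if $X$ is a curve of positive genus.
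\end{abstract}

\heading{Energies and Weights}

Let $X\subset\PP^N$ be a smooth connected variety of dimension $n\ge1$ and degree $d$, with Fubini--Study form $\om$ and hyperplane bundle $L$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and let $P(X,\om)$ be the space of smooth $\vp$ with $\om_\vp:=\om+dd^c\vp>0$. For a path $\vp_s$ from $0$ to $\vp$ write $\om_s=\om_{\vp_s}$. The energies of Aubin and Mabuchi are
\[
F^0_\om(\vp)=-\frac1d\int_0^1\!\!\int_X\dot\vp_s\,\om_s^n\,ds,\qquad
\nu_\om(\vp)=-\frac1d\int_0^1\!\!\int_X\dot\vp_s\big(\mathrm{Scal}(\om_s)-\overline{\mathrm{Scal}}\big)\om_s^n\,ds .
\]
An invertible matrix $\sigma$ gives the Bergman potential $\vp_\sigma=\log(|\sigma z|^2/|z|^2)$. On these potentials both energies are governed by invariant theory, as Tian first showed for hypersurfaces \cite{tian}. For the Aubin energy one has the following result, which we shall use.

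\medskip
\noindent\textbf{Theorem} (Zhang \cite{zhang}, Paul \cite{paul04}). \emph{Let $Z\subset\PP^M$ be smooth of dimension $r$, with Chow form $R_Z$. Uniformly for $\sigma\in SL(M+1,\CC)$,}
\begin{equation}\label{chow}
\sum_{j=0}^r\int_Z\vp_\sigma\,\om^j\wedge(\sigma^*\om)^{r-j}=\log\|\sigma R_Z\|^2+O(1).
\end{equation}

Paul \cite{paul12} proved a similar formula for $\nu_\om$. Westrich \cite{westrich} extended it to the Bando--Mabuchi functionals, under a hypothesis on the jet bundle. The slope of $\nu_\om$ along an arbitrary one parameter subgroup $\lam$ is also known. It is the generalized Futaki invariant, corrected by a term of fixed sign that vanishes exactly when the limit cycle has no multiple component (Paul--Tian \cite{pt}, Boucksom--Hisamoto--Jonsson \cite{bhj}).

In \cite{paul07} Paul placed these two energies at the start of a sequence $F_{l,\om}$, $0\le l\le n+1$, matching the coefficients $F_l(\lam)$ of the normalized Hilbert weight. Closely related functionals occur in Eum's expansion of the partition function \cite{eum}.

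\medskip
\noindent\textbf{Theorem} (Paul \cite{paul07}). \emph{Let $X$ be a generic member of a smooth family, and suppose that its limit under $\lam$ is smooth. Then, as $t\to0$,}
\begin{equation}\label{paul}
F_{l,\om}(\vp_{\lam(t)})=F_l(\lam)\log|t|^2+O(1).
\end{equation}
\emph{In particular $F_l(\lam)\le0$ if $F_{l,\om}$ is bounded from below.}
\medskip

Dervan's slope formula for the $Z$-energy \cite{dervan} likewise assumes a smooth limit. Singular fibres have been studied in the parallel theory of Quillen metrics by Bismut \cite{bismut} and Yoshikawa \cite{yos07}, for a smooth total space, and by Eriksson \cite{eriksson} for curves. Recently Yoshikawa \cite{yos26} has compared such a family with its semistable reduction through the asymptotics of Bott--Chern integrals. We take from this theory the idea of extending the relative tangent bundle by the Gauss map; see also \cite{efm}.

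The families produced by one parameter subgroups usually have singular, even non-normal, total spaces. In this paper we treat all of them. We determine how far \eqref{paul} remains true and what replaces it, and we decide when the lower bound in Paul's theorem can hold.

\heading{Statement of Results}

Let $\chi(m)$ be the Hilbert polynomial of $X$. For a polynomial $p$ of degree at most $n+1$, define numbers $[p]_l$ by
\[
\frac{p(m)}{m\chi(m)}=\sum_{l\ge0}[p]_l\,m^{-l}\qquad(m\to\infty).
\]
If $p=am^{n+1-l}+\text{lower terms}$, then $[p]_j=0$ for $j<l$ and $[p]_l=n!\,a/d$.

Let $g_s$ be the metric $\om_s$ on $T_X$, and let $\Theta_s$ be $\frac{\sqrt{-1}}{2\pi}$ times its curvature. The \emph{higher energies} of \cite{paul07} are $F_{l,\om}(\vp)=[T(\vp;\cdot)]_l$, where
\begin{equation}\label{T}
T(\vp;m)=\int_0^1\!\!\int_X\frac{\partial}{\partial b}\Big|_{b=0}\Td(\Theta_s+b\,g_s^{-1}\dot g_s)\,e^{m(\om_s-b\dot\vp_s)}\,ds .
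\end{equation}
With this normalization $F_{0,\om}=F^0_\om$ and $F_{1,\om}=\frac12\nu_\om$. Our first result describes every $F_{l,\om}$ on the whole group $G=SL(N+1,\CC)$.

\begin{theorem}\label{norm}
For $0\le l\le n+1$ there are finitely many nonzero vectors $R_i$ in rational representations of $G$, and numbers $a_i\in\QQ$, such that
\[
F_{l,\om}(\vp_\sigma)=\sum_i a_i\log\|\sigma R_i\|^2+O(1)\qquad\text{uniformly for }\sigma\in G.
\]
The $R_i$ are Chow forms of equivariant embeddings of the flag bundle of $T_X$.
\end{theorem}

By a \emph{degeneration} we mean a holomorphic map $\lam$ from a punctured disc $\Delta^*$ to $GL(N+1,\CC)$ that is meromorphic at $0$. This includes the one parameter subgroups. (For $l=1$ such arcs are studied in \cite{dr}.) Let $X_0$ be the flat limit of $\lam(t)X$, and let $\Sigma$ be the singular locus of the \emph{scheme} $X_0$. Codimensions are taken in $X_0$, and $\codim\emptyset=\infty$.

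Use the linear maps $\lam(t)$ to glue the flat family over $\Delta$ to $X\times(\PP^1\setminus0)$. This gives a projective variety $f:\cX\to\PP^1$ with a relatively very ample line bundle $\cL$. Put
\[
w_\lam(m)=\chi(\cX,\cL^m)-\chi(m),\qquad F_l(\lam)=[w_\lam]_l .
\]
For large $m$ we have $w_\lam(m)=\deg f_*\cL^m$. If $\lam(t)=\mathrm{diag}(t^{r_j})$, this is the total weight on $H^0(X_0,\cO(m))$, where the coordinate $z_j$ has weight $-r_j$. This fixes the sign convention in \eqref{paul}.

Choose a resolution $\pi:\cY\to\cX$ which is an isomorphism over $\PP^1\setminus0$ and on which the Gauss map of the fibres is regular. The relative tangent bundle then extends to a vector bundle $\hT$ on $\cY$, the \emph{Nash bundle}. Over $\Delta$ it is a subbundle of the pullback of $T_{\PP^N}$.

\begin{definition}
The correction terms of $\lam$ are the rational numbers $\psi_l(\lam)=[D_\lam]_l$, where
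\[
D_\lam=\hw_\lam-w_\lam,\qquad \hw_\lam(m)=\int_\cY\Td(\hT)\,e^{mc_1(\cL)} .
\]
\end{definition}

By the projection formula they do not depend on $\cY$.

\begin{theorem}\label{main}
For every degeneration $\lam$ and every $0\le l\le n+1$ there is a constant $C$ such that
\[
F_{l,\om}(\vp_{\lam(t)})=\big(F_l(\lam)+\psi_l(\lam)\big)\log|t|^2+C+o(1)\qquad(t\to0).
\]
Moreover $\deg D_\lam\le\dim\Sigma$. Hence $\psi_l(\lam)=0$, and \eqref{paul} holds, whenever $\codim\Sigma\ge l$.
\end{theorem}

The next theorem concerns the first correction that can be nonzero.

\begin{theorem}\label{sign}
Suppose that $q=\codim\Sigma$ is finite. Then $(-1)^q\psi_{q+1}(\lam)>0$ in each of the following cases:
\begin{itemize}
\item[i)] $q=0$;
\item[ii)] $q=1$ and $X_0$ is reduced;
\item[iii)] $X_0$ has a hypersurface singularity at a general point of each component of $\Sigma$ of codimension $q$.
\end{itemize}
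\end{theorem}

Case i) recovers the sign found in \cite{pt,bhj}. When $\cX$ is smooth, Theorem \ref{main} and case iii) correspond, through the anomaly formula, to the results of \cite{yos07}; a similar degree bound appears in \cite{yos26}. Theorems \ref{main} and \ref{sign} give at once:

\begin{corollary}\label{cor}
If $X_0$ is reduced, then \eqref{paul} holds for $l=2$ if and only if $X_0$ is smooth in codimension one. If $X$ is a hypersurface, then \eqref{paul} holds for all $l\le l_0$ if and only if $\codim\Sigma\ge l_0$ \textup{(}here $l_0\le n+1$\textup{)}.
\end{corollary}

A smooth quadric degenerates to a quadric of rank $l$, for which $\codim\Sigma=l-1$. So the bound in Theorem \ref{main} is optimal for all $n$ and all $l\ge1$.

One would like the sign rule of Theorem \ref{sign}, and with it the converse of Paul's theorem, to hold for all sufficiently good limits. Both fail, already for isolated toric singularities.

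\begin{theorem}\label{scroll}
Let $X\subset\PP^{d+2}$ be a smooth rational normal scroll of dimension three and degree $d$. Let $\lam$ degenerate $X$ to the cone over a smooth hyperplane section. Then
\[
D_\lam=\frac{d-8}{720}.
\]
Thus $\psi_4(\lam)$ takes both signs as $d$ varies. For $d=8$, formula \eqref{paul} holds for every $l$ although $X_0$ is singular.
\end{theorem}

We do not determine the sign of $\psi_3$ for a general normal limit with $q=2$. Our last result settles the question of lower bounds.

\begin{theorem}\label{bound}
Let $2\le l\le n+1$. Then $F_{l,\om}$ is bounded from below on $P(X,\om)$ if and only if $X$ is a curve of positive genus. If $n\ge2$, there is a single one parameter subgroup, acting on a Veronese embedding of $X$, along which the energy tends to $-\infty$. For $l\ge3$ the third Veronese embedding suffices.
\end{theorem}

So for $n,l\ge2$ the hypothesis in the last sentence of Paul's theorem is never satisfied, even when $X$ is K\"ahler--Einstein.

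\heading{Higher Energies and Chow Forms}

Let $P_l(T,L)$ be the result of applying $[\ ]_l$ to the component of degree $n+1$ of $\Td(T)e^{mc_1(L)}$. It is a rational combination of the classes $\Td_j(T)c_1(L)^{n+1-j}$, and $F_{l,\om}$ is the integral of its Bott--Chern form. This form is independent of the path modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$, and its $dd^c$ is the initial Chern--Weil form minus the final one \cite{bgs}.

Let $\vp_y$ be a smooth family of potentials over a complex manifold $B$. It defines metrics on the pullbacks of $T_X$ and $L$ to $X\times B$. An $(n+1,n+1)$-form pulled back from $X$ is zero, so
\begin{equation}\label{ddc}
dd^c_B\,F_{l,\om}(\vp_y)=-\int_XP_l(T_X,L),
\end{equation}
where the right side is the fibre integral of the Chern--Weil form of these metrics. Path independence, \eqref{T} and Riemann--Roch also give
\begin{equation}\label{rules}
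\begin{gathered}
F_{l,\om}(\vp+\vp')=F_{l,\om}(\vp)+F_{l,\om_\vp}(\vp'),\qquad F_{l,k\om}(k\vp)=k^{1-l}F_{l,\om}(\vp),\\
F_{l,\om}(\vp+a)=F_{l,\om}(\vp)-a\,\delta_{l,0}\qquad(a\in\mathbb R).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{norm}]
We use Tian's method of comparing complex Hessians on $G$. Let $\mathbb F$ be the variety of flags $V_1\subset\dots\subset V_{n+1}\subset\CC^{N+1}$ with $\dim V_i=i$. Let $\widetilde X\subset\mathbb F$ consist of the flags for which $V_1\in X$ and $V_{n+1}$ is the affine tangent space at $V_1$. This is the flag bundle of $T_X$; call its dimension $r$. Let $\mathrm{ev}:G\times\widetilde X\to\mathbb F$ be the action.

Give $\mathsf L=V_1^*$ and $\mathsf T=\mathrm{Hom}(V_1,V_{n+1}/V_1)$ their standard unitary invariant metrics. Their pullbacks by $\mathrm{ev}$ are $L$ and $T_X$, with the metrics defined by $\vp_\sigma$. Let $\kappa$ be $1/n!$ times an invariant top Chern form of the relative tangent bundle of the map that forgets $V_2,\dots,V_n$. The fibres are full flag manifolds of $\CC^n$, so $\kappa$ has integral $1$ on each. By \eqref{ddc},
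\[
dd^cF_{l,\om}(\vp_\sigma)=\int_{\widetilde X}\mathrm{ev}^*\alpha,\qquad \alpha=-P_l(\mathsf T,\mathsf L)\wedge\kappa .
\]

The ring $H^*(\mathbb F,\QQ)$ is generated in degree two, and very ample classes are Zariski dense in $H^2$. By polarization, $[\alpha]=\sum a_ic_1(A_i)^{r+1}$ with $a_i\in\QQ$ and $A_i$ very ample. Embed $\mathbb F$ equivariantly by $A_i$, and let $\om_i$ be an $SU(N+1)$-invariant Fubini--Study form. The $dd^c$-lemma and averaging give
\[
\alpha=\sum a_i\om_i^{r+1}+dd^c\zeta
\]
with $\zeta$ smooth, real and invariant. Let $R_i$ be the Chow form of $\widetilde X$ in the $i$th embedding, and let $u_i(\sigma)$ be the corresponding left side of \eqref{chow}. Then $dd^cu_i=\int_{\widetilde X}\mathrm{ev}^*\om_i^{r+1}$. Therefore
\[
u(\sigma)=F_{l,\om}(\vp_\sigma)-\sum a_iu_i(\sigma)-\int_{\sigma\widetilde X}\zeta
\]
is pluriharmonic and left invariant under $SU(N+1)$. The closed holomorphic form $\partial u$ is then left invariant under $G$. Since $G$ is semisimple, $\partial u=0$ and $u$ is constant. The integral of $\zeta$ is bounded because all the $\sigma\widetilde X$ have the same volume. Now apply \eqref{chow}.
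\end{proof}

The entries of $\lam(t)^{\pm1}$ grow at most like a power of $1/|t|$. Theorem \ref{norm} and the last rule in \eqref{rules} therefore give, for every degeneration,
\begin{equation}\label{growth}
F_{l,\om}(\vp_{\lam(t)})=O\big(\log(1/|t|)\big).
\end{equation}

\heading{Asymptotics along an Arbitrary Degeneration}

\begin{proof}[Proof of the expansion in Theorem \ref{main}]
Let $\rho:\PP^1\to[0,1]$ be smooth, supported in $\Delta$, and equal to $1$ near $0$. The potentials $\vp_t=\rho(t)\vp_{\lam(t)}$ define metrics on $\hT$ and $\cL$ over $\PP^1\setminus0$. Near $t=0$ these are induced from the Fubini--Study metrics on $T_{\PP^N}$ and $\cO(1)$. Hence they extend smoothly to $\cY$.

Let $\eta$ be the Chern--Weil form $P_l(\hT,\cL)$. It vanishes over a neighbourhood of $\infty$, and
\[
I:=\int_\cY\eta=[\hw_\lam]_l=F_l(\lam)+\psi_l(\lam).
\]
Regard $f$ as a map on $\cY$ and set
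\[
v(t)=\int_\cY\log|t-f|^2\;\eta\qquad(t\in\CC).
\]
The plurisubharmonic functions $\log|t-f|^2$ depend continuously on $t$ in $L^1_{\rm loc}$, so $v$ is continuous on $\CC$. Also $dd^cv=f_*\eta$. By \eqref{ddc} the function
\[
F_{l,\om}(\vp_t)+v(t)-I\log|t|^2
\]
is harmonic on $\CC^*$. It tends to $0$ at infinity, and by \eqref{growth} it grows at most logarithmically at $0$. A harmonic function with logarithmic growth at both ends has the form $a\log|t|+b$, so ours is zero. The expansion follows, with $C=-v(0)$.
\end{proof}

To study $D_\lam$ we shall cut $\cX$ by hyperplanes, so we enlarge the class of families. Call an integral projective variety $f:\cX\to\PP^1$, flat over $\PP^1$ and equipped with a line bundle $\cL$, \emph{admissible} if $\cX\setminus X_0$ is smooth and contains only finitely many critical points of $f$. Let $\Sigma$ be the singular locus of $X_0$, and let $F$ be a general fibre.

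For a resolution $\pi:\cY\to\cX$ with central fibre $Y_0$, let $\hO$ be the quotient of $\pi^*\Omega_{\cX/\PP^1}$ by its sections supported on $Y_0$. Choose $\pi$ to be an isomorphism off $\Sigma$, with $\hO$ locally free near $Y_0$. Let $\hT$ be the dual of the class of $\hO$ in $K(\cY)$, and set
\[
D(m)=\int_\cY\Td(\hT)e^{mc_1(\cL)}-\chi\big(\cX,\cL^m(-F)\big).
\]
For the family of a degeneration this is $D_\lam$. The next lemma completes the proof of Theorem \ref{main}.

\begin{lemma}\label{degree}
We have $\deg D\le\dim\Sigma$, and $D$ is unchanged when $\cL$ is replaced by $\cL(kF)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the Riemann--Roch transformation of Baum--Fulton--MacPherson \cite[Theorem 18.3]{fulton}. Then $D(m)=\int e^{mc_1(\cL)}\cap\gamma$, where
\[
\gamma=\pi_*\big(\Td(\hT)\cap[\cY]\big)-\tau(\cO_\cX(-F))\in A_*(\cX)_\QQ .
\]
Off $\Sigma$ the variety $\cX$ is smooth and $\hT=T_\cX-f^*T_{\PP^1}$. Since $\Td(f^*T_{\PP^1})=1+F=e^F$, both terms of $\gamma$ restrict there to $\Td(T_\cX)e^{-F}$. By the localization sequence \cite[Proposition 1.8]{fulton}, $\gamma$ comes from $A_*(\Sigma)_\QQ$. This gives the degree bound. The second claim holds because $\cO(F)$ is trivial on $\Sigma$.
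\end{proof}

\begin{lemma}\label{slice}
Suppose that $\cL$ is very ample and that the relative dimension $k$ is positive. A general $H\in|\cL|$ is admissible, its central fibre has singular locus $\Sigma\cap H$, and
\[
D_H(m)=D(m)-D(m-1).
\]
\end{lemma}

\begin{proof}
Embed $\cX$ in $\PP^M$ by $\cL$. Consider the pairs $(x,H)$ such that $f$ is smooth at $x$ and $H$ is tangent at $x$ to the fibre. Their closure is irreducible of dimension $(k+1)+(M-k-1)=M$, and it dominates $\PP^1$. Its part over $0$ thus has dimension $M-1$. So a general $H$ occurs in only finitely many pairs of the closure, and in none over $0$.

We may also assume that $H$ avoids the critical points outside $X_0$. By Bertini's theorem $H$ is then admissible, and $\cY_H=\pi^{-1}H$ is a resolution of it. A scheme is regular at any regular point of a Cartier divisor on it. Together with Bertini's theorem this identifies the singular locus of $X_0\cap H$.

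At a point of $Y_0$ the fibre of $\hT$ is a limit of tangent spaces to smooth fibres. Every hyperplane containing such a limit is a limit of tangent hyperplanes, so $H$ contains none of them. Hence the conormal map $\cL^{-1}\to\hO|_{\cY_H}$ is a subbundle near $Y_0$. It is injective on all of $\cY_H$, with cokernel $\hO_H$. Thus $\hT_H=\hT-\cL$ in $K(\cY_H)$, and
\[
\int_{\cY_H}\Td(\hT_H)e^{mc_1(\cL)}=\int_\cY\Td(\hT)\big(1-e^{-c_1(\cL)}\big)e^{mc_1(\cL)} .
\]
The Euler characteristics satisfy the same difference relation, by the exact sequence of the divisor $H$.
\end{proof}

\heading{The First Correction Term}

\begin{proof}[Proof of Theorem \ref{sign}]
By Lemma \ref{degree} we may assume that $\cL$ is very ample. Apply Lemma \ref{slice} $n-q$ times. We obtain an admissible family of relative dimension $q$ whose singular locus is finite and nonempty. Its polynomial $D$ is a constant, and
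\[
\psi_{q+1}(\lam)=\frac{n!}{d\,(n-q)!}\,D .
\]
From now on $\cX$, $\cY$ and $\Sigma$ refer to this family. We compute $D$ at $m=0$.

\smallskip
i) Here $\cY$ is the normalization of the curve $\cX$, and $\hO$ is $\Omega_{\cY/\PP^1}$ with its stalks on $Y_0$ removed. The Riemann--Hurwitz formula gives
\[
D=\tfrac12\sum_{y\in Y_0}\operatorname{length}\Omega_{\cY/\PP^1,y}+\operatorname{length}(\pi_*\cO_\cY/\cO_\cX).
\]
This is positive because $f$ is not \'etale along $X_0$.

\smallskip
ii) The central fibre is a reduced curve, by Bertini's theorem. So the surface $\cX$ is Cohen--Macaulay with isolated singularities, hence normal. The fibre $F$ is connected. Let $\pi':\cY'\to\cX$ be the minimal resolution, through which $\pi$ factors. Write $K$ for $K_{\cY'/\PP^1}$ and for its pullback to $\cY$.

Wedging with $df$ embeds $\hO$ in $K$. Near $Y_0$ the image is $K(-B)$, where $B$ is an effective divisor contracted by $\pi$. Elsewhere the image is $K$ times the Jacobian ideal of $f$, whose colength is the sum of the Milnor numbers. Hence
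\[
c_1(\hO)=K-B,\qquad c_2(\hO)=\sum_{t\ne0}\big(\ctop(X_t)-\ctop(F)\big).
\]
Noether's formula on $\cY'$ reads
\[
12\chi(\cO_{\cY'}(-F))=K^2+\sum_t\big(\ctop(Y'_t)-\ctop(F)\big).
\]
Moreover $\chi(\cO_\cX(-F))=\chi(\cO_{\cY'}(-F))+p$, where $p=\operatorname{length}R^1\pi'_*\cO_{\cY'}$. Since $\Td_2=(c_1^2+c_2)/12$, we obtain
\[
-12D=12p+2K\cdot B-B^2+\big(\ctop(Y_0')-\ctop(F)\big).
\]
We have $K\cdot B\ge0$ because $\pi'$ is minimal. The last bracket is nonnegative by \cite[III.11.4]{bhpv}. The intersection form on exceptional curves is negative definite, so it remains to show that $B\neq0$.

If $B=0$, then near each point of $Y_0'$ some function $x$ pulled back from $\cX$ has $dx\wedge df\ne0$. So $\cY'\to\PP^1$ is smooth along $Y_0'$, and $\pi'$ is an immersion. By normality $\pi'$ is an isomorphism. This contradicts $\Sigma\ne\emptyset$.

\smallskip
iii) The hyperplanes meet the original singular locus transversally at general points. So near each point of $\Sigma$ the family is a hypersurface $\{\Phi(z,t)=0\}\subset\CC^{q+1}\times\Delta$. Thus $f$ is a local complete intersection morphism, with virtual tangent bundle $T_f$. By \cite[Corollary 18.3.1]{fulton},
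\[
\chi(\cO_\cX(-F))=\int_\cX\Td(T_f).
\]
The Gauss map is regular on $\cY$, so the ideals $J=(\partial\Phi/\partial z_0,\dots,\partial\Phi/\partial z_q)$ at the points of $\Sigma$ pull back to the ideal of a divisor $E$. The kernel of $\pi^*\Omega_{\cX/\PP^1}\to\hO$ is $\cO_E(E)$. Hence $\pi^*T_f=\hT+\cO(-E)-\cO$, and
\[
\Td(\hT)=\pi^*\Td(T_f)\cdot\frac{e^E-1}{E}.
\]
As $E$ is contracted to points,
\[
D=\frac{E^{q+1}}{(q+2)!}=\frac{(-1)^q\mu}{(q+2)!},
\]
where $\mu>0$ is the sum of the multiplicities of the ideals $J$ \cite[\S4.3]{fulton}.
\end{proof}

Reducedness is needed in ii). Let $\lam$ project a twisted cubic onto a nodal plane cubic. The projection is an immersion, so $\hw_\lam=0$. The total space is $X\times\PP^1$ with two points identified, so $w_\lam=-1$. Here $q=1$ and $\psi_2(\lam)>0$.

\heading{Degenerations to Cones}

Let $n\ge2$, suppose that $\{z_0=0\}$ meets $X$ transversally in $H$, and let $\lam(t)=\mathrm{diag}(t^{-1},1,\dots,1)$. This is the end point of the deformation to the normal cone, used by Ross and Thomas \cite{rt} to test stability.

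Let $\cY$ be the blow-up of $X\times\PP^1$ along $H\times0$. Let $E$ be the exceptional divisor, and let $Y=F-E$ be the proper transform of $X\times0$. Write $h=c_1(L)$, and omit pullbacks from $X$.

\begin{lemma}\label{cone}
The locus $\Sigma$ has at most one point. If $\bigoplus S_j$ is the homogeneous coordinate ring of $X$, then $w_\lam(m)=\sum_{j<m}\dim S_j$ for large $m$. In $K(\cY)$,
\[
\hT=\big(T_X+L(-E)-L\big)\otimes\cO(F-E).
\]
\end{lemma}

\begin{proof}
Near $t=0$ the map $\cY\to\cX$ is $[z_0:tz_1:\dots:tz_N]$. It contracts $Y$ to the vertex $[1:0:\dots:0]$. For $i\ge1$, the functions $z_0/(tz_i)$, $z_j/z_i$ and $t$ generate the coordinate ring of a standard chart of the blow-up. So the map is an isomorphism off $Y$. The rest of $X_0$ is the normal bundle of $H$, which is smooth.

For large $m$, the bundle $f_*\cL^m$ is generated near $0$ by the spaces $t^{-j}z_0^jS_{m-j}$. Its degree is $\sum_{j=1}^m\dim S_{m-j}$, as claimed.

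Let $\mathcal H$ be the proper transform of $H\times\PP^1$, of class $h-E$. Let $\Omega'$ be the kernel of the residue map $\Omega_X(\log H)\to\cO_{\mathcal H}$ on $\cY$. We claim that $\hO=\Omega'(-Y)$. Off $Y$, both sheaves are $\Omega_{\cY/\PP^1}$. Near $Y$, the sheaf $\hO$ is generated by the relative differentials of the functions $tz_i/z_0$. Off $E$ these generate $t\Omega_X$, as required. Near a point of $Y\cap E$ with, say, $z_1\ne0$, take coordinates $x=z_0/z_1,\,y_2,\dots,y_n$ on $X$, and write $t=xv$. The functions are $v$ and $vz_i/z_1$. Their relative differentials generate $v\langle dx/x,dy_2,\dots,dy_n\rangle$, which proves the claim.

Finally $\Omega'=\Omega_X+L^{-1}(E)-L^{-1}$ in $K(\cY)$. Twist and dualize.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scroll}]
For a scroll, $\dim S_j=\chi(j)$ for all $j\ge0$. So the polynomial $w_\lam$ vanishes at $0$. By Lemma \ref{degree}, $D_\lam$ is the constant $\int_\cY\Td_4(\hT)$.

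Let $u$ be the class of a plane of the ruling, so that $u^2=0$, $h^2u=1$ and $h^3=d$. The relative Euler sequence gives $\ch(T_X)=(3-d\cdot u)e^h+2u$. By Lemma \ref{cone},
\[
\ch(\hT)=\big((2-d\cdot u)e^h+e^{h-E}+2u\big)\,e^{F-E}.
\]
On $\cY$ we have $F^2=FE=0$. For a class $\alpha$ from $X$ of complementary degree,
\[
F\alpha=\int_X\alpha,\qquad E\alpha=0,\qquad E^k\alpha=-\int_Xh^{k-1}\alpha\quad(k\ge2).
\]
Put $p_k=k!\,\ch_k(\hT)$. Expanding with these rules gives the following table.
\[
\begin{array}{l|cccc}
 & p_1^4 & p_1^2p_2 & p_2^2 & p_4\\ \hline
\text{terms without }F & -32d-640 & -18d-136 & -8d-16 & -6d+8\\
\text{terms with }F & 648 & 144 & 24 & 0\\
\text{total} & 8-32d & 8-18d & 8-8d & 8-6d
\end{array}
\]
Since $5760\Td_4=15p_1^4-30p_1^2p_2+5p_2^2+2p_4$, we find $D_\lam=(8d-64)/5760$.

The scheme $X_0$ is the cone over a surface scroll of degree $d\ge3$. So it is normal and toric, and singular at the vertex.
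\end{proof}

\heading{Lower Bounds}

We prove Theorem \ref{bound} in three steps. By \eqref{rules}, boundedness of $F_{l,\om}$ does not depend on the reference metric and is unchanged under a Veronese embedding. Scalars do not affect $F_{l,\om}$ for $l\ge1$. So we may use one parameter subgroups of $GL$, and pass to $\lam(t^{N+1})/\det\lam(t)\in SL$ afterwards. By Theorem \ref{main}, the energy tends to $-\infty$ along $\lam$ as soon as $[\hw_\lam]_l>0$.

\medskip
\noindent\emph{Step one: $n\ge2$ and $l=2$.}
Take the cone degeneration of the $k$th Veronese embedding. By Lemma \ref{cone} and Theorem \ref{main}, $\psi_2(\lam)=0$ and
\[
w_\lam(m+1)-w_\lam(m)=\chi(km).
\]
As $k\to\infty$ we have $k^{-n}\chi(km)\to dm^n/n!$. So the nonconstant coefficients of $k^{-n}w_\lam$ converge to those of
\[
\frac{d}{n!}\sum_{j<m}j^n=\frac d{n!}\Big(\frac{m^{n+1}}{n+1}-\frac{m^n}2+\frac{n\,m^{n-1}}{12}+\cdots\Big).
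\]
Because $n\ge2$, the constant term does not enter $F_2(\lam)$. Hence $F_2(\lam)\to n/12$, and the slope is positive for large $k$.

\medskip
\noindent\emph{Step two: $3\le l\le n+1$.}
We degenerate $X$ by a projection whose differential has a kernel of prescribed rank $c$ in codimension $l-1$. Here $1\le c\le l-1$ will be chosen below.

Take general homogeneous coordinates. Then $z_0,\dots,z_n$ have no common zero on $X$, and $Z=X\cap\{z_1=\dots=z_{l-1}=0\}$ is smooth of codimension $l-1$. Let $U\subset X\cap\{z_0\ne0\}$ be the open set on which the $x_j=z_j/z_0$, $1\le j\le n$, are local coordinates. Then $U\cap Z$ is dense in $Z$.

In the third Veronese embedding, let $\lam(t)$ fix the coordinates
\[
z_j^3\ \ (0\le j\le n),\qquad z_0^2z_j\ \ (c<j\le n),\qquad z_iz_{i'}z_a\ \ (1\le i,i'<l,\ 0\le a\le N),
\]
and multiply all other cubic monomials by $t$. The first group has no common zero on $X$. So there is a morphism $X\times\PP^1\to\cX$, under which $\cL$ pulls back to $L^3$. The third group immerses $X\setminus Z$. So the Gauss map is regular off $Z\times0$, and $\hT=T_X$ there.

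Blow up $Z\times0$, with exceptional divisor $E$. Over $U$, and near $t=0$, the sheaf $\hO$ is generated by $t\Omega_X$ and the differentials of the listed monomials divided by $z_0^3$. We claim that
\begin{equation}\label{corank}
\hO=\bigoplus_{i\le c}\cO(-E)\,dx_i\ \oplus\ \bigoplus_{j>c}\cO\,dx_j .
\end{equation}
All the generators lie in the right side, and they include the $dx_j$ with $j>c$. Locally $\cO(-E)$ is generated by $t$ or by some $x_i$ with $i<l$. In the first case $t\Omega_X$ supplies the remaining generators. In the second, $d(x_i^2)$ and $d(x_ix_{i'})$ supply $x_i\,dx_{i'}$ for all $i'<l$. This proves \eqref{corank}. We may therefore obtain $\cY$ by further blow-ups lying over $(Z\setminus U)\times0$.

The coefficient of $m^{n+1-j}$ in $\hw_\lam$ is zero for $j=0$. For $j\ge1$ it is a positive multiple of the integral of $\Td_j(\hT)$ over the preimage of $X'\times\PP^1$, where $X'$ is a general linear section of $X$ of dimension $j-1$. If $j<l$, then $X'$ misses $Z$ and the integral is zero. If $j=l$, then $X'$ meets $Z$ transversally in $d$ points of $U$. The preimage is then the blow-up of $X'\times\PP^1$ at $d$ points. On it, \eqref{corank} gives $\hT=T_X+c(\cO(E)-\cO)$, and $E^l=(-1)^{l-1}d$.

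Put $\theta(x)=x/(1-e^{-x})=\sum\beta_jx^j$. We conclude that $[\hw_\lam]_l$ is a positive multiple of
\[
\gamma_{l,c}=(-1)^{l-1}\cdot\big(\text{coefficient of }x^l\text{ in }\theta(x)^c\big).
\]
For $j\ge2$, the number $\beta_j$ is zero if $j$ is odd, positive if $j\equiv2$, and negative if $j\equiv0\pmod 4$. From $x\theta'=(1+x)\theta-\theta^2$ we get $\theta^{c+1}=(1+x)\theta^c-\frac xc(\theta^c)'$. For $l\ge3$ this yields
\[
\begin{array}{c|cccc}
l \bmod 4 & 0 & 1 & 2 & 3\\ \hline
c & 1 & 3 & 2 & 2\\
\gamma_{l,c} & -\beta_l & \frac32(2-l)\beta_{l-1} & (l-1)\beta_l & \beta_{l-1}
\end{array}
\]
In each column $c\le l-1$ and $\gamma_{l,c}>0$, as required.

\medskip
\noindent\emph{Step three: $n=1$ and $l=2$.}
Let $X$ have genus $g$, and choose the reference metric with $\Ric(\om)=\kappa\om$, where $\kappa=(2-2g)/d$. Write $\om_\vp=e^u\om$ and $\cD(v)=-\int_Xv\,dd^cv\ge0$. Put
\[
M=d\cdot\nu_\om(\vp)=\int_Xu\,\om_\vp-\frac\kappa2\cD(\vp).
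\]
The constant term of \eqref{T} is
\[
\frac16\int_0^1\!\!\int_X\dot u_s\Ric(\om_s)\,ds=\frac1{12}\Big(\cD(u)+2\kappa\int_Xu\,\om\Big).
\]
It also equals $d\cdot F_{2,\om}+(1-g)F_{1,\om}$. Hence
\begin{equation}\label{curve}
12d\cdot F_{2,\om}(\vp)=\cD(u)+2\kappa\int_Xu\,\om-3\kappa M .
\end{equation}
Jensen's inequality gives $\int u\,\om\le0\le\int u\,\om_\vp$. If $g\ge1$ then $\kappa\le0$, so $M\ge0$ and $F_{2,\om}\ge0$.

Now let $X=\PP^1$. By \eqref{rules} we may take $d=2$ and $\kappa=1$. Since $dd^c\vp=\om_\vp-\om$, formula \eqref{curve} becomes
\[
24F_{2,\om}(\vp)=\cD(u+\vp)-M .
\]
Consider rotation invariant metrics $\om_\vp=dd^c\Phi(\log|z|^2)$, with moment coordinate $y=\Phi'\in(-1,1)$. Write $\Phi''=a(y)$. The round metric has $a=a_0=(1-y^2)/2$. Any smooth $\xi>0$ equal to $1$ near $\pm1$ defines a smooth metric with $a=a_0/\xi$.

Up to a constant, $u+\vp=\log\Phi''+\Phi$. Therefore
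\[
\cD(u+\vp)=\int_{-1}^1\frac{(a'+y)^2}{a}\,dy=\int_{-1}^1\frac{\xi}{a_0}\Big(y\Big(1-\frac1\xi\Big)-\frac{a_0\xi'}{\xi^2}\Big)^2dy .
\]
The scalar curvature is $-a''$. The Legendre transform $\Phi^*$ satisfies $(\Phi^*)''=1/a$, and $\dot\vp=-\dot\Phi^*$ along a path. So
\[
\dot M=-\int\dot\Phi^*\,(a-a_0)''\,dy=\int\dot\xi\,(1-1/\xi)\,dy,
\qquad\text{whence}\qquad
M=\int_{-1}^1(\xi-1-\log\xi)\,dy .
\]
Take $\xi=1+\rho(y)/(y^2+\epsilon^2)$, where $\rho\ge0$ is smooth, compactly supported in $(-1,1)$, and equal to $1$ near $0$. As $\epsilon\to0$, both $y^2\xi$ and $\xi'^2/\xi^3$ remain uniformly bounded. Thus $\cD(u+\vp)$ stays bounded, while $M\to\infty$. Hence $F_{2,\om}\to-\infty$, and Theorem \ref{bound} is proved. \qed

\end{document}
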